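\documentclass[aps,a4paper,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\operatorname{tr}}
\def\dmin{\delta_{\rm min}}

\begin{document}
\title{Rigorous bounds on chain breaking and on the freezing exponent\\ in the random field Heisenberg spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many-body localized chains are believed to contain spins whose distance to perfect polarization vanishes as $L^{-\gamma}$ with the length $L$. With interactions, this chain breaking law has so far rested on numerics and toy models. Here we prove bounds on $\gamma$ for typical eigenstates of the random field Heisenberg chain. At any disorder strength $h\ge1$, and without assuming localization, we obtain $\gamma\le(1+o(1))\log_2(h+\ln\ln L)+C$ from a many-body unique continuation inequality. The bound is sharp: $\gamma/\log_2h\to1$ when $L\to\infty$ with $L$ below a fixed power of $h$. At fixed $h$, we show that $l$-bits of finite extension imply chain breaking in the thermodynamic limit.
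\end{abstract}
\maketitle

{\noindent\bf Introduction---}
Whether disorder can prevent an interacting quantum system from thermalizing has been a central question since the prediction of many-body localization (MBL)~\cite{gornyi,basko}. The localized phase is usually described through quasi-local conserved spins, the $l$-bits~\cite{serbyn,huse}, and most of the evidence for it comes from exact diagonalization~\cite{pal,luitz} of the spin-$1/2$ chain
\be
{\cal H}=\sum_{i=1}^{L-1}\vec S_i\cdot\vec S_{i+1}-\sum_{i=1}^Lh_iS_i^z ,
\label{eq:H}
\ee
with independent fields uniform in $[-h,h]$. Finite-size drifts have made the thermodynamic limit controversial~\cite{suntajs,morningstar}. On the mathematical side, localization is established in rare regions~\cite{DGHP}. For related chains it has been derived at all lengths from a hypothesis on level spacings, called limited level attraction~\cite{imbrie,DHH,borgnia}.

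A simple local probe was put forward by Laflorencie, Lemari\'e and Mac\'e~\cite{LLM}. They observed that in the MBL regime the most polarized spin of an eigenstate freezes,
\be
\dmin=\min_i\Bigl(\tfrac12-|\langle S_i^z\rangle|\Bigr)\sim L^{-\gamma},
\label{eq:law}
\ee
and used the exponent $\gamma$ to argue for a Kosterlitz-Thouless (KT) transition. Building on Ref.~\cite{dupont}, they located this spin at the center of the longest run of aligned $l$-bits, of length $\log_2L$. Dropping the off-diagonal part of the interaction then gives $\gamma\approx1/(2\zeta_0\ln2)\approx\log_2h$, where $\zeta_0$ is the decay length of the orbital densities. Their data for $L\le22$ gave the steeper fit $\gamma\approx1.67(5)\ln h$. Later works developed the extreme value statistics of the XX and XXZ chains numerically and through toy models~\cite{CL,CAL}. To our knowledge, no bound on $\gamma$ has been proved for high energy eigenstates of the interacting chain.

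In this Letter, we prove such bounds with the interaction fully retained. Our main result is that a spin cannot freeze much faster than the run-counting argument predicts, at any disorder and any size, whether or not the chain is localized. We then prove the matching converse at strong disorder, which fixes the slope of $\gamma$ against $\ln h$ at $1/\ln2$. We do not address the KT scenario.
\vskip .15cm

{\noindent\bf Extreme polarizations: rigorous results---}
We take open boundaries and even $L$. The spectrum of ${\cal H}$ is almost surely simple, since its discriminant is a polynomial in the fields which does not vanish for large generic fields. Probabilities refer to the disorder and to an eigenstate drawn uniformly from the sector $S^z_{\rm tot}=0$, whose dimension is ${\cal N}\ge2^L/\sqrt{2L}$. The finite-size freezing exponent is
\be
\gamma_L=\ln(1/\dmin)/\ln L .
\ee

\begin{theorem}[Any disorder]\label{th:1}
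There is an absolute constant $C$ such that for all $h>0$, all $L$ and all integers $2\le r<L$, with $T=(h+2+h^{-1})L^3$,
\begin{multline}
\Pr\Bigl[\dmin\le10^{-6}\,T^{-3}\,[C(h+\ln r)]^{-2r}\Bigr]\\
\le2L\,4^{-r}+4r\,2^{-r}+150\,L^{-1/2}.
\label{eq:th1}
\end{multline}
\end{theorem}

Choose $r=\lceil\frac12\log_2L+\log_2\ln L\rceil$. Then, with probability tending to one as $L\to\infty$ and uniformly in $h\ge1$,
\be
\gamma_L\le(1+o(1))\log_2(h+\ln\ln L)+C',
\label{eq:ceiling}
\ee
with $C'$ absolute. The term $\ln\ln L$ matters only for $L>\exp(e^h)$. The coefficient of the logarithm is optimal:

\begin{theorem}[Strong disorder]\label{th:2}
There is a constant $K$ such that, if $L\to\infty$ with $h\ge L^K$, then in probability
\be
\gamma_L/\log_2h\longrightarrow1 .
\ee
\end{theorem}

Neither theorem involves an unproved hypothesis. To obtain freezing at fixed $h$ one has to exclude thermalization, and there we assume the existence of $l$-bits. We write $n_i=\frac12-S_i^z$ and
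\be
r_L=\bigl\lfloor\tfrac12\log_2(L/\ln^3L)\bigr\rfloor .
\ee

\begin{theorem}[Thermodynamic limit]\label{th:3}
Fix $h$ and $\zeta>0$. Suppose that, with probability tending to one, a unitary $U$ makes $U^\dagger{\cal H}U$ diagonal in the $S^z$ basis, and that for at least half of the sites $x$ the operator $U^\dagger n_xU$ is within $e^{-r_L/\zeta}$ in norm of an operator supported in $[x-r_L,x+r_L]$. Then, with probability tending to one,
\be
\gamma_L\ge\frac1{\zeta\ln2}-o(1).
\ee
\end{theorem}

Since $\zeta$ governs amplitudes, it corresponds to $2\zeta_0$, and the formula of Ref.~\cite{LLM} is recovered as an inequality.
\vskip .15cm

{\noindent\bf Analytical derivation at any disorder---}
Call a down spin a magnon and set $b_j=S_j^+$, so that $n_j=b_j^\dagger b_j$. Up to a constant, ${\cal H}$ equals
\be
H=\sum_jv_jn_j+\sum_j\Bigl[\tfrac12(b_j^\dagger b_{j+1}+{\rm h.c.})+n_jn_{j+1}\Bigr],
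\label{eq:magnon}
\ee
with $v_j=h_j-1$ in the bulk and $v_j=h_j-\frac12$ at the two ends. In particular $\|H\|\le(h+2)L$.

The key step is to show that a frozen spin forces its neighborhood to be polarized. Let $P_r=\prod_{j\le r}(1-n_j)$ project on the states with no magnon on the first $r$ sites.

\begin{lemma}[Unique continuation]
Let $H$ have the form~\eqref{eq:magnon} on an open chain of $m$ sites, with arbitrary fields $|v_j|\le V$, $V\ge1$. It may act as the identity on an additional tensor factor. For every vector $\phi$ and every $1\le r\le m$,
\be
\|(1-P_r)\phi\|\le\frac{\|\phi\|}{10}+\Lambda^r\!\int_{\mathbb R}e^{-|t|}\,\|n_1e^{-iHt}\phi\|\,dt ,
\label{eq:UC}
\ee
where $\Lambda=C_0(V+\ln r)$ and $C_0$ is an absolute constant.
\end{lemma}

The qualitative statement, that an end spin which stays exactly polarized implies a polarized chain, is familiar from quantum control~\cite{burgarth}. For a single particle in a bounded time-dependent potential, the known quantitative versions cost $e^{Cr\ln r}$~\cite{jaming,vega}. Equation~\eqref{eq:UC} has a nearly exponential cost, uniformly in the number of magnons. In its proof (Sec.~\ref{sec:lemma}) we follow the magnon closest to site 1. It obeys a one-body equation unless a second magnon is adjacent. A frequency filter bounds its attenuation per site, and the filter is chosen analytic so that the other magnons cannot catch up.

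For a spin in the bulk there is a second difficulty: the amplitudes arriving from the left and from the right may cancel. We control this using spin conservation (Sec.~\ref{sec:th1}). Adding a constant to all fields on one side shifts the frequencies of that side and leaves its eigenstates unchanged. Averaging over this constant confines the cancellation to a subspace of small dimension. Outside it, a frozen spin needs $2r+1$ aligned spins, which costs a factor $2^{-2r-1}$ in dimension. This gives Theorem~\ref{th:1}.
\vskip .15cm

{\noindent\bf Chain breaking in the localized regime---}
We now prove Theorem~\ref{th:3}. The eigenstates are $U|\sigma\rangle$, with $\sigma$ a spin configuration. The fully up state is one of them, say $U|\sigma^0\rangle$, and therefore $U^\dagger n_xU|\sigma^0\rangle=0$ for all $x$.

Put $r=r_L$. Let $x$ be one of the sites in the hypothesis and $O$ the local approximation of $U^\dagger n_xU$. If $\sigma$ agrees with $\sigma^0$ on $[x-r,x+r]$, then $\|O|\sigma\rangle\|=\|O|\sigma^0\rangle\|\le e^{-r/\zeta}$. Hence $\langle n_x\rangle\le4e^{-2r/\zeta}$ in the state $U|\sigma\rangle$.

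We can select at least $L/(4r+2)$ such windows which are disjoint. The fraction of all $2^L$ labels that disagree with $\sigma^0$ in every window is at most
\be
\exp\Bigl(-\frac{2^{-2r-1}L}{4r+2}\Bigr)\le e^{-c\ln^2L}
\label{eq:runs}
\ee
for some $c>0$. Restricting to $S^z_{\rm tot}=0$ multiplies this by at most $\sqrt{2L}$. Since $2r=(1-o(1))\log_2L$, the theorem follows.\qed

This proof does not use the values of the exchange couplings. When these are also random, uniform in $[0,1]$, Theorem~1 and Corollary~1 of Ref.~\cite{DHH} supply the hypothesis at large $h$, with $1/\zeta$ proportional to $\ln h$, under limited level attraction. For uniform exchange the hypothesis is open.

Such locality theorems do not give the constant in $1/\zeta\propto\ln h$, so they cannot give the slope of $\gamma$. For Theorem~\ref{th:2} we use the locality proved in Ref.~\cite{DGHP} only to reduce the problem to windows of length $O(\ln L)$. There we bound the complete perturbation series (Sec.~\ref{sec:th2}).
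\vskip .15cm

{\noindent\bf Consequences and discussion---}
Theorems~\ref{th:1} and~\ref{th:2} show that interactions do not renormalize the strong disorder slope $1/\ln2\simeq1.44$ in the regime where we control both sides. For all large $L\le\exp(e^h)$ they cannot increase it, so the fitted value $1.67$ cannot persist there as $h$ grows. Our additive constants are far from optimal, and there is no conflict with the data at $L\le22$.

Equation~\eqref{eq:ceiling} also limits entanglement bottlenecks. Cut an eigenstate $\psi$ across the bond $(i,i+1)$. Let $1-p$ be the largest Schmidt weight and $\alpha\otimes\beta$ the corresponding vector, with $\alpha,\beta$ of definite magnetization and with densities $\rho,\rho'$ at $i,i+1$. Then $\|(H-E)\alpha\otimes\beta\|^2\le8\|H\|^2p$. Keeping only the components in which a magnon has crossed the cut gives
\[
\min(\rho,1-\rho)\le\rho(1-\rho')+\rho'(1-\rho)\le32\|H\|^2p .
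\]
As $|\langle n_i\rangle-\rho|\le p$ and the entanglement entropy is at least $p$, every cut has entropy
\be
S\ge\frac{\dmin}{33(h+2)^2L^2}.
\ee
The exponent of the weakest link thus obeys Eq.~\eqref{eq:ceiling} as well, with a larger $C'$.

Three questions remain open. We do not know whether the term $\ln\ln L$ can be removed, so a finite limit of $\gamma_L$ at fixed $h$ is not established. The lower bound at fixed $h$ is conditional on localization. Finally, our treatment of left-right interference uses open boundaries, and a ring would need a further argument.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{s\arabic{subsection}}

\begin{center}
{\large\bf Supplemental Material}
\end{center}

{\bf We give here the proofs of: 1.~The unique continuation lemma. 2.~The bound on freezing at any disorder. 3.~The converse bound at strong disorder.} The letter $C$ denotes absolute constants, which may change from line to line.

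\section{Unique continuation}\label{sec:lemma}

\subsection{Choice of a starting point}
Write $\phi(t)=e^{-iHt}\phi$ and $A_j(t)=\|(1-P_j)\phi(t)\|$, with $P_0=1$. Let $M=C_2(V+\ln r)$. The absolute constant $C_2$ is fixed last, and is large enough that $M\ge2V+9\ge10$. Define
\[
{\cal M}=\max_{1\le j\le m,\ t\in\mathbb R}A_j(t)\,M^{-j}e^{-|t|}.
\]
We may assume ${\cal M}>0$. Let the maximum be attained at $(x,t_*)$ and put $a=A_x(t_*)$. Then
\be
A_r(0)\le M^r{\cal M},\qquad A_j(t_*+t)\le a\,M^{j-x}e^{|t|}\quad\text{for all }j,t.
\label{S:max}
\ee
If $x>r$, the first inequality gives $A_r(0)\le\|\phi\|/M$ and we are done. From now on $x\le r$.

\subsection{Equation for the leading magnon}
Set $u=P_{x-1}b_x\phi(t_*)$, $u(t)=e^{-iHt}u$, and
\[
c_j(t)=\langle u(t),\,b_j\phi(t_*+t)\rangle .
\]
We have $P_xu=u$ and $\|u\|\le a$. By Eq.~\eqref{S:max},
\be
c_x(0)=\|u\|^2=a^2-A_{x-1}(t_*)^2\ge0.99\,a^2,\qquad|c_j(t)|\le a^2M^{j-x}e^{|t|}.
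\label{S:c}
\ee
Operators on sites $0$ and $m+1$ are set to zero. From
$[b_j,H]=v_jb_j+\frac12(1-2n_j)(b_{j-1}+b_{j+1})+(n_{j-1}+n_{j+1})b_j$ we get
\be
i\dot c_j=v_jc_j+\tfrac12(c_{j-1}+c_{j+1})+e_j ,
\label{S:eq}
\ee
where
\[
e_j(t)=\bigl\langle u(t),\,[(n_{j-1}+n_{j+1})b_j-n_j(b_{j-1}+b_{j+1})]\,\phi(t_*+t)\bigr\rangle .
\]
Each of these four terms vanishes unless the bra has a magnon on a site $\le j+1$ and the ket has one on a site $\le j$. Hence
\be
|e_j(t)|\le4\,\|(1-P_{j+1})u(t)\|\,A_j(t_*+t),
\label{S:e0}
\ee
where the first norm is replaced by $\|u\|$ if $j=m$. In particular $|e_x|\le4a^2e^{|t|}$, and Eqs.~\eqref{S:c}, \eqref{S:eq} give
\be
|\dot c_x(t)|\le\Bigl(V+\frac{M+M^{-1}}2+4\Bigr)a^2e^{|t|}\le Ma^2e^{|t|}.
\label{S:slow}
\ee

For $j<x$ we improve Eq.~\eqref{S:e0} with an exponential weight, in the manner of Combes and Thomas~\cite{CT}. Let $\Pi_j=P_{j-1}n_j$ for $j\le x$ and $\Pi_{x+1}=P_x$. The position of the first magnon changes by at most one under $H$, so $H$ is block tridiagonal in this decomposition. Its upper part $B=\sum_{j\le x}\Pi_jH\Pi_{j+1}$ has $\|B\|\le\frac12$. For $\mu\ge1$ put $W=\sum_{j\le x+1}\mu^{x+1-j}\Pi_j$. Then
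\[
WHW^{-1}-H=(\mu-1)B+(\mu^{-1}-1)B^\dagger
\]
has norm at most $\mu/2$. Since $Wu=u$, it follows that $\|Wu(t)\|\le a\,e^{\mu|t|/2}$, and therefore
\be
|e_j(t)|\le4a^2\,(\mu M)^{-(x-j)}\,e^{(1+\mu/2)|t|}\qquad(1\le j<x).
\label{S:e}
\ee

Finally we solve Eq.~\eqref{S:eq} for $c_{j+1}$ and iterate from $c_0=0$. With ${\sf D}=i\,d/dt$,
\be
c_x=q_0({\sf D})c_1-2\sum_{j=1}^{x-1}q_j({\sf D})e_j .
\label{S:sol}
\ee
Here $q_j$ is a polynomial of degree $x-1-j$. By the three-term recursion, $|q_j(z)|\le(2|z|+2V+1)^{x-1-j}$.

\subsection{The frequency filter}
All the functions above are finite sums of exponentials $e^{-i\omega t}$ with real $\omega$. For such a function $f$,
\[
[G({\sf D})f](0)=\int\check G(t)f(t)\,dt,\qquad\check G(t)=\frac1{2\pi}\int G(\omega)e^{i\omega t}d\omega .
\]
Fix a smooth $\theta$ with $0\le\theta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\kappa=2+\mu/2$ and $\Omega=C_1M$, and define
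\[
\chi(z)=\int\theta(\omega/\Omega)\,\beta(z-\omega)\,d\omega,\qquad\beta(z)=\frac{e^{-2\cosh(z/\kappa)}}{\kappa\int e^{-2\cosh s}ds}.
\]
The function $\beta$ is entire and is a probability density on the real line. Since $2\cos1>1$, we have $|\beta(\kappa s+iy)|\le C\kappa^{-1}e^{-\cosh s}$ for $|y|\le\kappa$. We need two properties of $\chi$.

{\it (i) The filter preserves $c_x(0)$.} Shifting the contour gives $|\int\beta(\omega)e^{i\omega t}d\omega|\le Ce^{-\kappa|t|}$. Thus $|\check\chi(t)|\le C\Omega|\check\theta(\Omega t)|e^{-|t|}$ and $\int|t|e^{|t|}|\check\chi(t)|dt\le C/\Omega$. Also $\chi(0)\ge\frac34$ when $\Omega/\kappa$ is large enough. By Eqs.~\eqref{S:c} and~\eqref{S:slow},
\be
\bigl|[\chi({\sf D})c_x](0)\bigr|\ge\chi(0)c_x(0)-\frac{CM}{\Omega}a^2\ge\frac{a^2}2 ,
\label{S:main}
\ee
provided $C_1$ is a large absolute constant. This choice does not depend on $\mu$.

{\it (ii) Filtered polynomials decay in time.} Let $q$ be one of the $q_j$, of degree $k\le r-1$, and let $\Gamma=2\Omega+2\kappa+2V+1$. Moving the contour to ${\rm Im}\,z=\pm\kappa$ gives
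\[
|(q\chi)^{\vee}(t)|\le C\Omega\,e^{-\kappa|t|}\int(\Gamma+2\kappa|s|)^k\,e^{-\cosh s}\,ds .
\]
Put $s_0=\ln(2k+2)$. For $|s|>s_0$ we have
\[
(\Gamma+2\kappa|s|)^k\le(\Gamma+2\kappa s_0)^ke^{k(|s|-s_0)},\qquad\cosh s\ge(k+1)(|s|-s_0).
\]
The integral is therefore at most $C(\Gamma+2\kappa s_0)^k$. If $\Omega\ge2\kappa+2V+1+2\kappa\ln(2r)$, we conclude that
\be
|(q\chi)^{\vee}(t)|\le C(3\Omega)^{k+1}e^{-\kappa|t|}.
\label{S:filter}
\ee
This requirement on $\Omega$ is the origin of the term $\ln r$.

\subsection{Conclusion}
Apply $\chi({\sf D})$ to Eq.~\eqref{S:sol} at $t=0$. Equations~\eqref{S:e}, \eqref{S:main} and~\eqref{S:filter} yield
\[
\frac{a^2}2\le C(3\Omega)^x\,a\int e^{-\kappa|t|}\|n_1\phi(t_*+t)\|\,dt+Ca^2\sum_{k\ge1}\Bigl(\frac{3C_1}\mu\Bigr)^k .
\]
We fix $\mu$ so that the last term is at most $a^2/4$. We then fix $C_2$ so that the lower bounds required of $\Omega$ in (i) and (ii) hold. Multiplying by $a^{-1}M^{-x}e^{-|t_*|}$ and using $|t_*+t|\le|t_*|+\kappa|t|$, we find
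\[
{\cal M}\le C(3C_1)^x\int e^{-|t|}\|n_1\phi(t)\|\,dt .
\]
As $x\le r$, the first inequality of Eq.~\eqref{S:max} gives Eq.~\eqref{eq:UC}.\qed

\section{Bound on freezing at any disorder}\label{sec:th1}

Choose $C$ in Theorem~\ref{th:1} so that $\Lambda=C(h+\ln r)$ is at least $1$ and at least the constant of the Lemma for $V=h+1$. Put
\[
\epsilon^2=10^{-6}\,T^{-3}\Lambda^{-2r},\qquad\eta^2=\frac{\Lambda^{-2r}}{1600\,T}.
\]
Note that $\|H\|\le T$. We fix a site $i$ and count the eigenstates $\psi$ with $S^z_{\rm tot}=0$ and $\|n_i\psi\|\le\epsilon$, which we call frozen.

\subsection{Cutting the chain}
Let $H_\pm$ collect the terms of Eq.~\eqref{eq:magnon} supported to the right and to the left of $i$. Put $H'=H_-+H_+$, $b_\pm=b_{i\pm1}$ and $b_\pm(t)=e^{iH't}b_\pm e^{-iH't}$. If $i$ is an end site, the missing operators are zero. Write $\psi=|\!\uparrow\rangle_i\,\phi+|\!\downarrow\rangle_i\,\xi$, with $\|\xi\|\le\epsilon$. The eigenvalue equation reads
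\[
(H'-E)\phi=-\tfrac12(b_-^\dagger+b_+^\dagger)\xi,\qquad
(b_-+b_+)\phi=-2(H'+v_i+n_{i-1}+n_{i+1}-E)\xi .
\]
The first equation gives $\|e^{-iH't}\phi-e^{-iEt}\phi\|\le|t|\epsilon$. The second gives $\|(b_-+b_+)\phi\|\le4T\epsilon$. Hence
\[
\|(b_-(t)+b_+(t))\phi\|\le(4T+2|t|)\,\epsilon .
\]
Introduce the probability density $w(t)=e^{-|t|/T}/2T$ and the positive operator
\[
Q=\int w(t)\,(b_-(t)+b_+(t))^\dagger(b_-(t)+b_+(t))\,dt ,
\]
which conserves the number of magnons. Then $\langle\phi,Q\phi\rangle\le40T^2\epsilon^2\le\eta^2/4$.

Let ${\cal K}$ be the spectral subspace $Q\le\eta^2$ in the sector with $L/2$ magnons. A frozen state has weight at least $1-\epsilon^2-\frac14\ge\frac12$ on $|\!\uparrow\rangle_i\otimes{\cal K}$. Since eigenstates are orthonormal,
\be
\#\{\text{frozen eigenstates}\}\le2\dim{\cal K}.
\label{S:count}
\ee

\subsection{Interference between the two sides}
We decompose $Q=Q_-+Q_++X+X^\dagger$, with
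\[
Q_\pm=\int w(t)\,b_\pm(t)^\dagger b_\pm(t)\,dt,\qquad X=\int w(t)\,b_-(t)^\dagger b_+(t)\,dt .
\]
Set $R=Q_-+Q_++\eta^2$ and $Y=R^{-1/2}XR^{-1/2}$. With $\tr$ the normalized trace, we claim that
\be
\mathbb E\,\tr Y^\dagger Y\le\frac{\pi L}{hT}.
\label{S:Y}
\ee
There is nothing to prove for an end site, where $X=0$. Otherwise, add $\lambda$ to every field $h_j$ with $j>i$. Averaging over such a common shift is a device used by Chulaevsky for multi-particle Wegner estimates~\cite{chulaevsky}. Here it multiplies $b_+(t)$ by $e^{-i\lambda t}$ and leaves $Q_\pm$ and $R$ unchanged. By Plancherel's theorem,
\[
\int d\lambda\,\tr Y_\lambda^\dagger Y_\lambda
=2\pi\int w(t)^2\,\tr\bigl[\,b_-(t)R^{-1}b_-(t)^\dagger\;b_+(t)R^{-1}b_+(t)^\dagger\bigr]dt .
\]
We use $R^{-1}\le(Q_\pm+\eta^2)^{-1}$ in the two positive factors. They then act on different halves of the chain, and the trace factorizes:
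\[
\int d\lambda\,\tr Y_\lambda^\dagger Y_\lambda\le2\pi\int w^2f_-f_+\,dt,\qquad
f_\pm(t)=\tr\bigl[b_\pm(t)^\dagger b_\pm(t)\,(Q_\pm+\eta^2)^{-1}\bigr].
\]
By definition of $Q_\pm$, $\int wf_\pm\,dt\le1$. Moreover
\[
f_\pm(t)=\tr\Bigl[n_{i\pm1}\Bigl(\eta^2+\int w(s+t)\,b_\pm(s)^\dagger b_\pm(s)\,ds\Bigr)^{-1}\Bigr].
\]
Changing $t$ to $t'$ changes $w$ by a factor at most $e^{|t-t'|/T}$. The inverse is operator monotone, so the same holds for $f_\pm$. Thus $(wf_\pm)(t)\ge e^{-2|t-t'|/T}(wf_\pm)(t')$, and integration over $t$ gives $wf_\pm\le1/T$ everywhere. Consequently
\[
\int d\lambda\,\tr Y_\lambda^\dagger Y_\lambda\le\frac{2\pi}T .
\]
The fields to the right of $i$ range over a cube $[-h,h]^m$, $m=L-i$. This cube is covered by the lines of direction $(1,\dots,1)$ issuing from its $m$ faces $h_j=h$, each of area $(2h)^{m-1}$. The disorder average is therefore at most $(m/2h)(2\pi/T)$, which proves Eq.~\eqref{S:Y}.

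The fraction of eigenvalues of $Y+Y^\dagger$ below $-\frac12$ is at most $16\tr Y^\dagger Y$. Since $Q+\eta^2=R^{1/2}(1+Y+Y^\dagger)R^{1/2}$, there is a subspace ${\cal G}$ on which
\be
\langle Q+\eta^2\rangle\ge\tfrac12\langle R\rangle,\qquad\text{with}\qquad
\mathbb E\,{\rm codim}\,{\cal G}\le2^{L-1}\,\frac{16\pi L}{hT}.
\label{S:G}
\ee

\subsection{Counting}
Let $\varphi\in{\cal K}\cap{\cal G}$ be a unit vector. Equation~\eqref{S:G} gives $\langle\varphi,Q_\pm\varphi\rangle\le3\eta^2$. By the Cauchy-Schwarz inequality and $T\ge1$,
\[
\int e^{-|t|}\|b_\pm(t)\varphi\|\,dt\le\sqrt{12\,T}\,\eta\le\frac{\Lambda^{-r}}{10}.
\]
We apply the Lemma to each half chain, replacing $r$ by the length of that half if it is shorter. Let $P$ project on the states with no magnon within distance $r$ of $i$. We obtain $\|(1-P)\varphi\|\le\frac25$, so $P$ is injective on ${\cal K}\cap{\cal G}$.

At half filling, $k$ given sites are all empty in a fraction at most $2^{-k}$ of the configurations. Hence
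\[
\dim{\cal K}\le2^{-k_i}{\cal N}+{\rm codim}\,{\cal G},
\]
where $k_i$ is the number of sites of the chain in $[i-r,i+r]$. It equals $2r+1$, except for at most $2r$ values of $i$, for which $k_i\ge r+1$.

A global spin flip preserves the sector and the law of the fields, so spins frozen downwards contribute equally. We sum Eq.~\eqref{S:count} over $i$ and use ${\cal N}\ge2^L/\sqrt{2L}$:
\[
\Pr[\dmin\le\epsilon^2]\le4\Bigl(L\,2^{-2r-1}+2r\,2^{-r-1}+\frac{8\sqrt2\,\pi L^{5/2}}{hT}\Bigr).
\]
Since $hT\ge L^3$, this is Eq.~\eqref{eq:th1}.\qed

\section{Converse bound at strong disorder}\label{sec:th2}

The upper bound in Theorem~\ref{th:2} follows from Eq.~\eqref{eq:ceiling}. We prove the lower bound, for $L$ large and $h\ge L^K$.

\subsection{Locality of the diagonalization}
We use Theorem~1 of Ref.~\cite{DGHP}. It applies to Hamiltonians $\sum_j\theta_j\sigma^z_j+\sum_I(g_0/2)^{|I|}W_I$, with independent $\theta_j$ uniform in $[0,1]$ and Hermitian $W_I$ supported in intervals $I$, $\|W_I\|\le1$. It states that for small $g_0$, with probability at least $\exp(-g_0^{c_1}L)$, there is a diagonalizing unitary $U$ with the following property. If $O$ is supported in an interval $I$, then $UOU^\dagger$ and $U^\dagger OU$ are sums over $n\ge0$ of operators supported within distance $n$ of $I$, of norm at most $g_0^{c_2n}\|O\|$. Here $c_1,c_2>0$ are constants.

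The operator $h^{-1}{\cal H}+S^z_{\rm tot}$ has this form, with $\theta_j=(h-h_j)/2h$ and $g_0=\sqrt{3/h}$. Its spectrum is almost surely simple, so $U$ also diagonalizes $H$. For $K$ large enough there is thus a constant $0<c\le1$ such that, with probability tending to one:

\begin{itemize}
\item[(L)] for $O$ supported in an interval $I$ and $n\ge1$, both $UOU^\dagger$ and $U^\dagger OU$ are within $h^{-cn}\|O\|$ of operators supported within distance $n$ of $I$.
\end{itemize}

Put $r=r_L$, $n=\lceil10r/c\rceil$ and $\ell=4n+3=O(\ln L)$. Choose $\lfloor L/\ell\rfloor$ disjoint windows $J=[x-2n-1,x+2n+1]$. Let $H_J$ be the sum of the terms of $H$ supported in $J$.

\subsection{Perturbation series in a window}
For a configuration $\sigma\in\{0,1\}^J$ let ${\cal E}(\sigma)=\sum_{j\in J}h_j\sigma_j$, and write $H_J={\cal E}+{\cal V}$, where $\|{\cal V}\|\le2\ell$. Put $g=h/(L^23^\ell)$. For $K$ large enough, $g\ge16\ell^3$.

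Let ${\cal A}$ be the event that in every window the values ${\cal E}(\sigma)$ are at least $g$ apart. A union bound gives $\Pr[{\cal A}^c]\le L\,3^\ell g/h=1/L$. On ${\cal A}$, the levels of $H_J$ are at least $g/2\ge1$ apart. Each $\sigma$ labels a normalized eigenvector $\psi_\sigma$ whose energy satisfies
\[
|E_\sigma-{\cal E}(\sigma')|\ge\tfrac12|{\cal E}(\sigma)-{\cal E}(\sigma')|\qquad(\sigma'\ne\sigma).
\]
It is given by the convergent series
\[
\psi_\sigma=\langle\sigma|\psi_\sigma\rangle\sum_{k\ge0}\Bigl[\frac{1-|\sigma\rangle\langle\sigma|}{E_\sigma-{\cal E}}\,{\cal V}\Bigr]^k|\sigma\rangle .
\]

Suppose that $\sigma$ is empty on $[x-r,x+r]$, and expand $n_x\psi_\sigma$ over paths $\sigma,\sigma^{(1)},\dots,\sigma^{(k)}$ of configurations. The path must end with $x$ occupied, so $k\ge r+1$. There are at most $\ell^k$ paths of length $k$, and each has weight at most
\[
(4\ell)^k\prod_{l=1}^k|{\cal E}(\sigma^{(l)})-{\cal E}(\sigma)|^{-1}.
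\]
Say that $x$ is first reached from the right, the other case being symmetric. Single out the $r+1$ steps at which the sites $j=x+r,\dots,x$ are occupied for the first time. At the step attached to $j$, the sites $x,\dots,j-1$ are still empty. The corresponding denominator is therefore $h_j$ plus a quantity independent of $h_x,\dots,h_j$.

We bound all other denominators below by $g$ and take a fractional moment, as in Ref.~\cite{AM}. Integrating successively over $h_x,\dots,h_{x+r}$, with $\sup_y\mathbb E|h_j+y|^{-1/2}\le2h^{-1/2}$, gives
\[
\mathbb E\bigl[1_{\cal A}\|n_x\psi_\sigma\|^{1/2}\bigr]\le\sum_{k>r}(2\ell^{3/2})^k\,g^{-(k-r-1)/2}\,(2h^{-1/2})^{r+1}\le2\,(4\ell^{3/2}h^{-1/2})^{r+1}.
\]
By Markov's inequality, the probability that ${\cal A}$ holds and that
\be
\langle\psi_\sigma,n_x\psi_\sigma\rangle\le\delta_*:=(64\,\ell^3/h)^{2r+2}
\label{S:good}
\ee
fails is at most $2^{-r}$. The configurations that are empty on $[x-r,x+r]$ form a fraction $2^{-2r-1}$ of the total. Call a window good if Eq.~\eqref{S:good} holds for a fraction at least $2^{-2r-2}$ of its eigenvectors. A second use of Markov's inequality shows that, with probability at least $1-L^{-1}-4\cdot2^{-r}$, ${\cal A}$ holds and at least half of the windows are good.

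\subsection{From the window to the full chain}
Assume (L) and ${\cal A}$, and fix a window. Let ${\cal D}_J(O)=\sum_\sigma\Pi_\sigma O\Pi_\sigma$, where $\Pi_\sigma=|\psi_\sigma\rangle\langle\psi_\sigma|\otimes1$. This map does not increase norms. Below, $\simeq$ means equality up to $Ch^{-2r}$ in norm.

Consider $Z=UFU^\dagger$, where $F$ is diagonal, supported in $I=[x-n,x+n]$, and $\|F\|\le2$. This operator commutes with $H$. By (L) it is within $2h^{-cn}$ of some $Z_0$ supported in $[x-2n,x+2n]$. Therefore
\[
\|[H_J,Z_0]\|=\|[H,Z_0-Z]\|\le4(h+2)L\,h^{-cn}.
\]
The levels of $H_J$ are at least $1$ apart. Comparing Hilbert-Schmidt norms on the window gives
\[
\|Z_0-{\cal D}_J(Z_0)\|\le2^{\ell/2}\,\|[H_J,Z_0]\|\le h^{3-cn/2}\le h^{-2r}.
\]
We have shown that
\be
Z\simeq{\cal D}_J(Z_0),\quad\text{which is a function of }H_J.
\label{S:fn}
\ee

Now let $O$ be a Hermitian operator supported in $I$ and within $h^{-cn}$ of $U^\dagger n_xU$, and let $F$ be its diagonal part. For $S\subset I$ put $\tau_S=U\prod_{j\in S}\sigma_j^z\,U^\dagger$. Averaging over products of $\sigma^z$ extracts the diagonal part, so
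\[
UFU^\dagger\simeq2^{-|I|}\sum_{S\subset I}\tau_S\,n_x\,\tau_S .
\]
By Eq.~\eqref{S:fn}, $\tau_S\simeq f_S(H_J)$ for some function $f_S$, and $f_S(H_J)^2\simeq1$. Hence
\[
{\cal D}_J(\tau_Sn_x\tau_S)\simeq f_S(H_J)^2\,{\cal D}_J(n_x)\simeq{\cal D}_J(n_x).
\]
Equation~\eqref{S:fn} also gives $UFU^\dagger\simeq{\cal D}_J(UFU^\dagger)$. Altogether,
\[
UFU^\dagger\simeq{\cal D}_J(n_x).
\]

The eigenvalues of ${\cal D}_J(n_x)$ are the numbers $\langle\psi_\sigma,n_x\psi_\sigma\rangle$. Those of $UFU^\dagger$ are the values $F(\sigma)$, which depend on the label $\sigma$ only through its restriction to $I$. By Weyl's inequality, in a good window a fraction at least $2^{-2r-2}$ of these restrictions satisfy $F(\sigma)\le\delta_*+Ch^{-2r}$. Furthermore, $F(\sigma)$ is within $h^{-cn}$ of $\langle n_x\rangle$ in the eigenstate $U|\sigma\rangle$ of the full chain.

The restrictions of a uniformly chosen label to disjoint windows are independent. As in Eq.~\eqref{eq:runs}, the fraction of labels that fail in every good window is at most
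\[
\exp\bigl(-2^{-2r-3}\lfloor L/\ell\rfloor\bigr)\le e^{-c'\ln^2L}
\]
for some $c'>0$. This remains negligible after multiplication by $\sqrt{2L}$. With probability tending to one we thus have
\[
\dmin\le(64\,\ell^3/h)^{2r+2}+Ch^{-2r}.
\]
Since $2r=(1-o(1))\log_2L$ and $\ln\ell=o(\ln h)$, this gives $\gamma_L\ge(1-o(1))\log_2h$.\qed

\end{document}
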